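\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\QM}{QM}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\mult}{mult}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\ep{\varepsilon}
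\def\tS{\widetilde{S}}

\title{$K$-polystability and finiteness of walls for csc$K$ metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a projective manifold $X$ of dimension $n$, consider the ample classes $L$ for which $-K_X-\frac{\hat s}{n+1}L$ is big, where $\hat s$ is the average scalar curvature of $L$. They form an open cone, which contains $-K_X$ when $X$ is Fano. We prove that wall-crossing for constant scalar curvature K\"ahler (cscK) metrics is finite wherever this bigness holds uniformly. Finitely many divisors over $X$, independent of $L$, decide whether $L$ contains a cscK metric. In an algebraic family, the set of cscK fibres changes only along finitely many real algebraic hypersurfaces of classes. Irrational classes, automorphisms and singular degenerations are all allowed.
\end{abstract}

\maketitle

\section{Introduction}

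A basic problem in K\"ahler geometry is to decide which K\"ahler classes contain a constant scalar curvature K\"ahler (cscK) metric. For a single class, the Yau--Tian--Donaldson conjecture proposed $K$-polystability as the answer. Versions with a stronger stability condition are now theorems (\cite{BJ3,DZ,Tr1,Tr2}), while the original one fails in general by an example of Liu (see \cite[Section 3]{TZ}). Each of these criteria consists of infinitely many inequalities, and they say little about how the answer depends on the class. In geometric invariant theory, finitely many walls divide the space of linearisations into chambers on which stability is constant (\cite{DH}). It is natural to ask for the same structure for cscK metrics and their moduli.

Sektnan and Tipler (\cite{ST}) found it locally. They consider a small deformation $X$ of a smooth cscK manifold $X_0$, under some vanishing hypotheses, and move the class a short distance in a given direction. The existence of a cscK metric on $X$ is then decided by the signs of finitely many Futaki invariants of $X_0$. Their method is perturbative, and they raise the problem of an algebro-geometric approach that would allow singular central fibres and automorphisms.

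We prove a finiteness theorem that is not perturbative and assumes nothing about degenerations. Let $X$ be a complex projective manifold of dimension $n$. For an ample class $L\in N^1(X)_\R$, set
$$
\hat s_L=-n\,\frac{K_X\cdot L^{n-1}}{L^n},\qquad \Theta_L=-K_X-\frac{\hat s_L}{n+1}\,L .
$$
We work in the open cone where $\Theta_L$ is big. It is the union, over ample classes $H$, of the cones
$$
\cC_H(X)=\{L \text{ ample} : \Theta_L-H \text{ is pseudoeffective}\}.
$$
For a prime divisor $E$ over $X$, with log discrepancy $A(E)$, the invariant of Dervan--Legendre (\cite{DL}) is
$$
\beta_L(E)=A(E)+\frac{d}{dt}\Big|_{t=0}S_{L+tK_X}(E),\qquad S_L(E)=\frac1{L^n}\int_0^\infty\vol(L-\lambda E)\,d\lambda .
$$
We say that $E$ is of \emph{product type} if $\ord_E$ is induced by a $\C^*$-action on $X$.

\begin{theorem}
\label{thm:main}
Let $X$ be a projective manifold and $H$ an ample class. There are finitely many prime divisors $E_1,\dots,E_\ell$ over $X$ such that for every $L\in\cC_H(X)$, rational or not:
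\begin{enumerate}
\item $(X,L)$ is $K$-semistable if and only if $\beta_L(E_j)\geq0$ for all $j$;
\item $L$ contains a cscK metric if and only if $\beta_L(E_j)\geq0$ for all $j$, with strict inequality whenever $E_j$ is not of product type;
\item if $L$ is rational, it contains a cscK metric if and only if $(X,L)$ is $K$-polystable.
\end{enumerate}
The cscK classes and the $K$-semistable classes in $\cC_H(X)$ form semialgebraic sets.
\end{theorem}

The finiteness is uniform in families. Let $f:\cX\to B$ be a smooth projective morphism with connected fibres over an algebraic variety, and let $\cH$ be an $f$-ample $\Q$-line bundle. Let $\cL_1,\dots,\cL_\rho$ be line bundles on $\cX$ that are numerically independent on the fibres. For $a\in\R^\rho$, write $L_{a,b}$ for the restriction of $\cL_a=\sum a_i\cL_i$ to the fibre $X_b$, and put
$$
Q=\{a\in\R^\rho : L_{a,b}\in\cC_{H_b}(X_b)\text{ for all }b\in B\}.
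$$
For $a\in Q$, let $B^{\rm cscK}(a)\subset B^{\rm ss}(a)$ be the sets of $b\in B$ for which $(X_b,L_{a,b})$ is cscK, respectively $K$-semistable.

\begin{theorem}
\label{thm:walls}
There are finitely many non-zero polynomials $p_1,\dots,p_k\in\Q[a_1,\dots,a_\rho]$ such that, for $a\in Q$, the sets $B^{\rm cscK}(a)$ and $B^{\rm ss}(a)$ depend only on the signs, in $\{-,0,+\}$, of $p_1(a),\dots,p_k(a)$.
\end{theorem}

Thus the contribution of the family to the moduli space of cscK manifolds (\cite{DN}) has a finite wall-and-chamber structure over $Q$.

Every compact set of ample classes with $\Theta_L$ big lies in some $\cC_H(X)$. The class $\Theta_L$ is big as soon as $-K_X-L$ is pseudoeffective and $(n+1)L+nK_X$ is big, which gives an explicit range of classes on every Fano manifold. The manifold need not be Fano, and $\cC_H(X)$ can reach the boundary of the ample cone. For instance, if $-K_X$ is nef and big, a single $\cC_H(X)$ contains all ample classes near $-K_X$.

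Positivity of $\Theta_L$ has appeared before in sufficient conditions for stability, namely those of Zhou--Zhu for toric manifolds (\cite{ZhZh}) and of Dervan in terms of the $\alpha$-invariant (\cite{De}). Finite chamber decompositions are known for log Fano pairs, polarised anticanonically, when the boundary coefficients vary. This is due to Ascher--DeVleming--Liu (\cite{ADL}) and, with semialgebraic walls, to Liu--Zhou (\cite{LZ}), which is the closest precedent for Theorem \ref{thm:walls}. Part (3) of Theorem \ref{thm:main} is a by-product of the proof. For $L=-K_X$ it is the theorem of Chen--Donaldson--Sun (\cite{CDS}). For surfaces in the controlled cone, which on a del Pezzo surface contains the cone used here, it was recently proved by Li--Wang (\cite{LW}) and Zhang--Zhou (\cite{ZZ}).

\begin{remark}
We prove nothing when $\Theta_L$ is not big, so our results do not contain those of \cite{ST}. We do not know whether the number of walls stays bounded as $H\to0$, and we do not construct compactified moduli spaces.
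\end{remark}

The proof has three steps. In general, stability has to be tested on probability measures on the space of valuations (\cite{BJ2}). In Section \ref{sec:single} we show that the failure of the energy to be affine in the measure, multiplied by $L^n$, is monotone in $L$. When $\Theta_L$ is big, this reduces the test to single valuations. In Section \ref{sec:minimisers} we approximate $A-\beta_L$ by vanishing orders of anticanonical divisors that contain a prescribed divisor. This lets us use the methods of Blum--Liu--Xu (\cite{BLX}) and Liu--Xu--Zhuang (\cite{LXZ}), although $L$ is not anticanonical. In Section \ref{sec:finite} we apply Birkar's boundedness of complements twice. The first application puts all optimal valuations, for all $L$, on a bounded family of log resolutions. The second confines them to finitely many cones on which every $\beta_L$ is linear. Section \ref{sec:example} gives an example.

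\section{Valuations, stability and complements}
\label{sec:background}

This section fixes notation and collects the results that we use. We write $K=K_X$, $V=V_L=L^n$ and $\Theta=\Theta_L$, and $\nabla_\theta$ denotes the derivative with respect to $L$ in the direction $\theta$. If $g$ is differentiable and homogeneous of degree one on the ample cone, Euler's identity gives
\begin{equation}
\label{eq:euler}
-\nabla_Kg=V^{-1}\nabla_\Theta(Vg),\qquad \Theta+V^{-1}(\nabla_\Theta V)\,L=-K .
\end{equation}
Since $\Theta\cdot L^{n-1}=\hat s_LV/n(n+1)$, we have $\hat s_L>0$ whenever $\Theta$ is big.

\subsection{The energy and the $\beta$-invariant}

Let $\Val$ be the set of non-trivial real valuations on $X$ with finite log discrepancy $A(v)$ (\cite{JM}). For a $\Q$-divisor $\Delta$ we put $A_\Delta(v)=A(v)-v(\Delta)$. For $D$ effective, we have the standard bound
\begin{equation}
\label{eq:skoda}
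v(D)\leq \big(\max_{x\in X}\mult_xD\big)\,A(v).
\end{equation}
If $(Y,F)$ is a simple normal crossing model over $X$, then $\QM(Y,F)$ denotes its cone complex of monomial valuations. On each cone, $A$ is linear and $v\mapsto v(D)$ is concave.

For an ample $\Q$-line bundle $L$ and divisible $m$, let
$$
S_{L,m}(v)=\frac1{m\,h^0(mL)}\max\sum_iv(s_i),
$$
where the maximum is over bases $(s_i)$ of $H^0(mL)$. It is attained by the bases adapted to the filtration defined by $v$. These functions converge to $S_L$, which satisfies $S_L\leq CA$ by \eqref{eq:skoda}. The convergence is uniform (\cite[Corollary 2.10, Theorem 5.3]{BlJ}, \cite[Section 5]{BL}): for every $\eta>0$ and all sufficiently large and divisible $m$,
\begin{equation}
\label{eq:uniform}
|S_{L,m}(v)-S_L(v)|\leq\eta A(v)\quad\text{for all }v\in\Val .
\end{equation}

We need the following results of Boucksom--Jonsson (\cite{BJ0,BJ1,BJ2}), valid for real ample classes. The energy of a probability measure $\mu$ on the Berkovich space $X^{\rm an}$ is
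$$
\|\mu\|_L=\sup_\varphi\Big(\mathrm E_L(\varphi)-\int\varphi\,d\mu\Big).
$$
Here $\varphi$ ranges over the continuous $L$-psh functions, or equivalently over those of finite energy. If $\|\mu\|_L$ is finite, the maximisers are exactly the solutions of $\MA(\varphi)=\mu$, which exist and are unique up to a constant. Moreover $L\mapsto\|\mu\|_L$ is then of class $C^1$ and homogeneous of degree one. One has $\|\delta_v\|_L=S_L(v)$, and one sets
$$
\beta_L(\mu)=\int A\,d\mu+\nabla_K\|\mu\|_L,\qquad \beta_L(v)=\beta_L(\delta_v).
$$
The non-Archimedean Mabuchi energy of $\varphi$ is $\beta_L(\MA(\varphi))$. A measure is \emph{divisorial} if it is supported on finitely many valuations $c\ord_E$ with $c\in\Q_{\geq0}$. Every $\mu$ of finite energy is the weak limit of a net of divisorial measures along which $\|\cdot\|_L$ and $\beta_L$ converge to their values at $\mu$. Finally, if $L$ is a line bundle and $\mu=\sum m_i\delta_{v_i}$ is divisorial, then
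\begin{equation}
\label{eq:legendre}
\|\mu\|_L=\sup_{t}\Big(S_L(F_t)-\sum m_it_i\Big).
\end{equation}
Here $t=(t_i)$ is a real vector, $F_t$ is the filtration of $H^0(mL)$ by the function $s\mapsto\min_i(v_i(s)+mt_i)$, and $S_L(F_t)$ is defined as for a valuation.

\begin{lemma}
\label{lem:concave}
Let $P_L(v)=V_LS_L(v)$. Then $P_L(v)$ increases with $L$ in ample directions. Given $L$, there is $C$ such that for all $v\in\Val$ and all small $\theta$,
$$
|\nabla_\theta P_L(v)|\leq C|\theta|P_L(v),\qquad P_{L+\theta}(v)\leq P_L(v)+\nabla_\theta P_L(v)+C|\theta|^2P_L(v).
$$
Moreover, $\beta_L$ is continuous on $\QM(Y,F)\setminus\{0\}$.
\end{lemma}

\begin{proof}
For rational $L$, the number $P_L(v)/n!$ is the volume of the $(n+1)$-dimensional filtered Okounkov body of \cite{BC}, and these bodies are superadditive in $L$. By the Brunn--Minkowski inequality and continuity, $P_L(v)^{1/(n+1)}$ is concave on the ample cone. It is also positive and homogeneous of degree one, so it increases in ample directions. The first estimate follows because $C|\theta|L\pm\theta$ is ample. The second follows because a concave function lies below its tangent plane.

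The function $S_L$ is continuous on $\QM(Y,F)$ for rational $L$ (\cite[Proposition 2.4]{BLX}), and hence for all $L$ by monotonicity. Pointwise convergence of differentiable concave functions to a differentiable one implies convergence of the gradients. This gives the last claim.
\end{proof}

\subsection{$K$-stability and geodesic rays}

For irrational $L$, we understand $K$-semistability with respect to the K\"ahler test configurations of \cite{DR,SD1}. We normalise $\DF$ so that it equals the non-Archimedean Mabuchi energy when the central fibre is reduced.

An algebraic torus acting on $X$ and an element $\xi$ of the Lie algebra of its compact form define a valuation $v_\xi$. We say that such valuations are of \emph{product type}. Equivalently, the filtration that the valuation induces on the section ring of an ample line bundle comes from an $\R$-grading of that ring. Starting from an invariant K\"ahler form in $L$, the flow of $J\xi$ gives a geodesic line, along which the K-energy is affine. With the appropriate sign convention, the non-Archimedean potential of the resulting ray has Monge--Amp\`ere measure $\delta_{v_\xi}$. This is standard for rational $L$. It follows for real $L$ by writing $L$ as a positive combination of rational ample classes, because the potential is linear in the coefficients and $V\cdot\MA$ is polynomial in them.

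Below, geodesic rays have finite energy, start at a smooth metric, and are normalised to have zero Monge--Amp\`ere energy. The \emph{slope} of a ray is the slope at infinity of the K-energy. Two rays are \emph{parallel} if they stay at bounded $d_1$-distance.

\begin{theorem}
\label{thm:known}
Let $L\in N^1(X)_\R$ be ample.
\begin{enumerate}[(a)]
\item \textup{(\cite{BJ2,Tr1,Tr2})} $(X,L)$ is $K$-semistable if and only if $\beta_L\geq0$ on divisorial measures.
\item \textup{(\cite{CC})} If every non-constant geodesic ray has slope $\geq0$, with equality only when it is parallel to a ray generated by a holomorphic vector field, then $L$ contains a cscK metric.
\item \textup{(\cite{Li}, and \cite{MP} for irrational $L$)} A geodesic ray of slope $\leq0$ is maximal, its non-Archimedean potential $\varphi$ has finite energy, and its slope is at least $\beta_L(\MA(\varphi))$. Maximal rays with the same potential are parallel.
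\item \textup{(\cite{DR,SD1,SD2})} If $L$ contains a cscK metric, then $(X,L)$ is $K$-semistable. If moreover a normal K\"ahler test configuration has $\DF=0$, then its geodesic ray from the cscK metric is generated by a Hamiltonian Killing field.
\end{enumerate}
\end{theorem}

\subsection{Complements}

A pair $(X,\Delta)$ is \emph{log Fano} if it is klt and $-K-\Delta$ is ample. An \emph{$N$-complement} of $(X,\Delta)$ is a $\Q$-divisor $\Delta^+\geq\Delta$ such that $(X,\Delta^+)$ is lc and $N(K+\Delta^+)\sim0$. Its \emph{lc places} are the valuations with $A_{\Delta^+}(v)=0$. The next lemma is a form of an argument in \cite{BLX,LXZ}.

\begin{lemma}
\label{lem:complement}
Given $n$ and a finite set $I\subset[0,1]\cap\Q$, there are $\ep_0\in(0,1)$ and $N\in\N$ with the following property. Let $(X,\Delta+D)$ be log Fano of dimension $n$, where $\Delta$ has coefficients in $I$ and $D\geq0$. Let $F_1,\dots,F_r$ be prime divisors over $X$ with $A_{\Delta+D}(F_i)<\ep_0$. Then the $F_i$ are lc places of a single $N$-complement of $(X,\Delta)$.
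\end{lemma}

\begin{proof}
By \cite[Corollary 1.4.3]{BCHM}, there is a $\Q$-factorial model $Z\to X$ extracting exactly the exceptional $F_i$, and $Z$ is of Fano type. Let $F$ be the reduced sum of the $F_i$. Let $\Delta_Z$ be the strict transform of $\Delta$ with the components of $F$ removed. Adding a general ample divisor to $D$ and pulling back, we get a klt pair $(Z,\Omega)$ with $K_Z+\Omega\sim_\Q0$ and $\Omega\geq\Delta_Z+(1-\ep_0)F$.

Run a $-(K_Z+\Delta_Z+F)$-MMP $Z\dashrightarrow Z'$. It is crepant for $(Z,\Omega)$. So $(Z',\Delta_{Z'}+(1-\ep_0)F')$ is klt, and its anti-log canonical class is effective. For $\ep_0$ small, the ACC for lc thresholds (\cite[Theorem 1.1]{HMX2}) shows that $(Z',\Delta_{Z'}+F')$ is lc. If the MMP ended with a Mori fibre space, then $F'$ would be horizontal, and $K_{Z'}+\Delta_{Z'}+cF'$ would be numerically trivial on the general fibre for some $c\in[1-\ep_0,1)$. For $\ep_0$ small this contradicts \cite[Theorem 1.5]{HMX2}.

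Hence $-(K_{Z'}+\Delta_{Z'}+F')$ is nef, and this pair has an $N$-complement by \cite[Theorem 1.7]{Bi}. By the negativity lemma, its crepant transform on $Z$ is an $N$-complement of $(Z,\Delta_Z+F)$. We push it forward to $X$.
\end{proof}

\begin{lemma}
\label{lem:dreamy}
Let the prime divisor $E$ be an lc place of a complement of a log Fano pair $(X,\Delta)$.
\begin{enumerate}[(i)]
\item The function $L\mapsto V_L^2\beta_L(E)$ is a polynomial with rational coefficients on each cell of a finite rational polyhedral subdivision of the ample cone.
\item For each ample $L$, there is a normal K\"ahler test configuration, algebraic if $L$ is rational, with Monge--Amp\`ere measure $\delta_{\ord_E}$ and $\DF=\beta_L(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\eta>0$, the pair $(X,(1-\eta)\Delta^++\eta\Delta)$ is log Fano and gives $E$ log discrepancy less than one. So $E$ is a divisor on a $\Q$-factorial model of Fano type, which is a Mori dream space (\cite{BCHM}). Its volume function is polynomial with rational coefficients on the cones of a finite rational fan. By integration the same holds for $P_L(E)$, and (i) follows.

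For rational $L$, the Rees algebra of $\ord_E$ is finitely generated. It defines a normal test configuration with integral central fibre, and (ii) is then in \cite{DL}. The multigraded Rees algebra for finitely many ample line bundles is also finitely generated. So the total space depends only on the relatively open cell containing $L$ in a rational polyhedral subdivision. A real $L$ is a positive combination of rational classes in its own cell. The same combination of polarisations gives the required test configuration, and the formula for $\DF$ follows by continuity.
\end{proof}

Let $(X,\Delta)$ be log Fano. Let $\pi:(Y,F)\to X$ be a log resolution, with $F$ containing the exceptional divisors and the preimage of $\Delta$. Following \cite{LXZ}, a complement $\Delta^+$ is \emph{special} for $(Y,F)$ if $\pi_*^{-1}(\Delta^+-\Delta)$ dominates an effective ample $\Q$-divisor whose support contains no stratum of $F$. We call a rational simplicial subcone $\tau$ of a cone of $\QM(Y,F)$ \emph{special} if it consists of lc places of one special complement. By \cite[Theorem 3.14]{XZ}, such a cone is the cone of a model of qdlt Fano type. The main theorems of \cite{Ch}, which extend \cite{LXZ,XZ} to arbitrary line bundles, then give the following.

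\begin{theorem}[\cite{XZ,Ch}]
\label{thm:special}
Let $\tau\simeq\R_{\geq0}^r$ be a special cone and $R$ the section ring of an ample line bundle on $X$. There is a finitely generated $\N\times\N^r$-graded algebra $\overline R$ such that $\gr_{v_u}R\simeq\overline R$ for all $u$ in the interior $\tau^\circ$. Under this isomorphism, $\overline R_{m,\nu}$ has degree $m$ and weight $\langle u,\nu\rangle$.
\end{theorem}

\begin{corollary}
\label{cor:linear}
For every ample class $L$, the function $\beta_L$ is linear on a special cone $\tau$. If one valuation in $\tau^\circ$ is of product type, then all of them are.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:special}, each $S_{L,m}$ is linear on $\tau^\circ$. By continuity, $S_L$ is linear on $\tau$ for all ample $L$. Hence so is $\beta_L=A+\nabla_KS_L$.

If one point of $\tau^\circ$ is of product type, then $\gr_vR\simeq\overline R\simeq R$ as $\N$-graded algebras for every $v\in\tau^\circ$. Let $\mathfrak d(R)$ be the finite dimensional space of derivations of $R$ that preserve degree. A non-zero $\partial\in\mathfrak d(R)$ has an order $\min_s(v(\partial s)-v(s))$, where the minimum over homogeneous $s$ is attained on a lift of a generator of $\gr_vR$. It therefore has a non-zero leading term in $\mathfrak d(\gr_vR)$. This embeds the graded space associated with $\mathfrak d(R)$ in $\mathfrak d(\gr_vR)$, and the embedding is onto because the dimensions agree. So some $\partial$ of order zero acts as multiplication by $\lambda$ on the weight $\lambda$ part of $\gr_vR$, for every $\lambda$. The eigenspaces of $\partial$ form an $\R$-grading of $R$ that induces the filtration of $v$.
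\end{proof}

\section{Reduction to a single valuation}
\label{sec:single}

For a divisorial measure $\mu$, consider the non-negative quantity
$$
W_L(\mu)=V_L\Big(\int S_L\,d\mu-\|\mu\|_L\Big).
$$
As a function of $L$, it is of class $C^1$ and homogeneous of degree $n+1$.

\begin{proposition}
\label{prop:monotone}
If $L$ and $L'$ are ample and $L'-L$ is pseudoeffective, then $W_{L'}(\mu)\geq W_L(\mu)$. Consequently, if $\Theta_L-cL$ is pseudoeffective, then
\begin{equation}
\label{eq:jensen}
\beta_L(\mu)\geq\int\beta_L(v)\,d\mu(v)+(n+1)\,c\,V^{-1}W_L(\mu).
\end{equation}
\end{proposition}

\begin{proof}
By continuity and homogeneity, we may assume that $L$ is a line bundle and $L'=L+G$ for an effective Cartier divisor $G$. Write $\mu=\sum m_i\delta_{v_i}$, and set
$$
F_{i,t}^\lambda=\{s\in H^0(mL): v_i(s)+mt_i\geq\lambda\},\qquad F_t^\lambda=\bigcap_iF^\lambda_{i,t}.
$$
By \eqref{eq:legendre},
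$$
W_L(\mu)=\inf_t\sum_im_iV\big(S_L(v_i)+t_i-S_L(F_t)\big)
=\inf_t\sum_im_i\lim_{m\to\infty}\frac{n!}{m^{n+1}}\int_\R\dim\big(F^\lambda_{i,t}/F_t^\lambda\big)\,d\lambda .
$$
Let $s_G$ be the canonical section of $G$, and put $t_i'=t_i-v_i(G)$. Then $v_i(s\,s_G^m)+mt'_i=v_i(s)+mt_i$ for all $i$. So multiplication by $s_G^m$ embeds the quotient $F^\lambda_{i,t}/F^\lambda_t$ for $L$ in the quotient $F^\lambda_{i,t'}/F^\lambda_{t'}$ for $L'$. As $t\mapsto t'$ is a bijection, $W_{L'}(\mu)\geq W_L(\mu)$.

By \eqref{eq:euler}, we have $\beta_L(\mu)-\int\beta_L\,d\mu=V^{-1}\nabla_\Theta W_L(\mu)$. Monotonicity gives $\nabla_\Theta W_L\geq c\,\nabla_LW_L=(n+1)\,c\,W_L$.
\end{proof}

\begin{corollary}
\label{cor:existence}
Suppose that $\Theta_L$ is big and that $\beta_L\geq0$ on $\Val$. Then $(X,L)$ is $K$-semistable. If moreover every $v\in\Val$ with $\beta_L(v)=0$ is of product type, then $L$ contains a cscK metric.
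\end{corollary}

\begin{proof}
We can take $c>0$ in \eqref{eq:jensen}. The first claim then follows from Theorem \ref{thm:known}(a). The function $S_L(v)=\sup_\varphi(\mathrm E_L(\varphi)-\varphi(v))$ is lower semicontinuous on $X^{\rm an}$. Approximating by divisorial measures, we therefore get
$$
\beta_L(\mu)\geq(n+1)\,c\,\Big(\int S_L\,d\mu-\|\mu\|_L\Big)
=(n+1)\,c\int\big(S_L(v)-\mathrm E_L(\varphi)+\varphi(v)\big)\,d\mu(v)
$$
for every $\mu=\MA(\varphi)$ of finite energy. The integrand is non-negative, so $\beta_L(\mu)\geq0$. If $\beta_L(\mu)=0$, the integrand vanishes at some $v$. Then $\varphi$ is a maximiser in the definition of $\|\delta_v\|_L$, and hence $\mu=\delta_v$.

Now take a non-constant geodesic ray of slope $\leq0$, with potential $\varphi$. By Theorem \ref{thm:known}(c) and the above, its slope is zero and $\MA(\varphi)=\delta_v$ with $\beta_L(v)=0$. In particular $A(v)<\infty$. Also $v$ is non-trivial, because the ray is maximal and non-constant. By hypothesis, $v=v_\xi$ for some $\xi$.

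We have just seen that no ray has negative slope. Applying this to $\pm\xi$ shows that the ray generated by $\xi$ has slope zero, so it is maximal. Its potential has the same Monge--Amp\`ere measure and the same normalisation as $\varphi$, so the two potentials agree. The rays are thus parallel, and Theorem \ref{thm:known}(b) applies.
\end{proof}

\section{Anticanonical divisors and optimal valuations}
\label{sec:minimisers}

Throughout this section, $L$ is a real ample class with $\Theta=\Theta_L$ big.

\subsection{Constructing the divisors}

By \eqref{eq:euler}, we have $A-\beta_L=V^{-1}\nabla_\Theta P_L$. We realise a difference quotient for this derivative as a vanishing order. The construction is a variant of the basis type divisors of Fujita--Odaka (\cite{FO}), using bases adapted to two filtrations as in \cite{AZ}.

\begin{lemma}
\label{lem:key}
Let $G$ be an effective $\Q$-divisor with $\Theta-G$ ample, and let $v\in\Val$ and $\eta>0$. There is a $\Q$-divisor $\Gamma\geq G$, with $-K-\Gamma$ ample, such that
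$$
w(\Gamma)\leq A(w)-\beta_L(w)+\eta A(w)\ \text{ for all }w\in\Val,\qquad v(\Gamma)\geq A(v)-\beta_L(v)-\eta .
$$
\end{lemma}

\begin{proof}
Let $\ep>0$ be small and rational. Choose a $\Q$-line bundle $L_1$ with $L_1-L$ ample and $|L_1-L|\leq\ep^2$. Choose a $\Q$-divisor $G'\geq G$ whose class is within $\ep$ of $\Theta$. Then $L_2=L_1+\ep G'$ has class $L+\ep\Theta+O(\ep^2)$.

For $m$ large and divisible, let $N_i=h^0(mL_i)$. Let $U\subset H^0(mL_2)$ be the image of $H^0(mL_1)$ under multiplication by the canonical section of $m\ep G'$. Take a basis of $H^0(mL_2)$ adapted both to $U$ and to the filtration of $v$. Let $s_1,\dots,s_{N_2-N_1}$ be its members outside $U$, and set
$$
\Gamma'=G'+\frac1{m\ep N_1}\sum_j\operatorname{div}(s_j).
$$
Let $w\in\Val$. The $s_j$ together with a basis of $U$ adapted to $w$ form a basis of $H^0(mL_2)$. Therefore
\begin{equation}
\label{eq:quotient}
w(\Gamma')\leq\frac{N_2\,S_{L_2,m}(w)-N_1\,S_{L_1,m}(w)}{\ep N_1},
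\end{equation}
with equality for $w=v$. By \eqref{eq:uniform}, we can choose $m$, depending on $\ep$ but not on $w$, so that the right hand side is within $\ep A(w)$ of
$$
\frac{P_{L_2}(w)-P_{L_1}(w)}{\ep\,V_{L_1}} .
$$
Since $P_{L_1}\geq P_L$ and $P_L\leq CA$, Lemma \ref{lem:concave} bounds this quotient above by $V^{-1}\nabla_\Theta P_L(w)+C'\ep A(w)$, with $C'$ independent of $w$ and $\ep$. For $w=v$, the quotient tends to $V^{-1}\nabla_\Theta P_L(v)$ as $\ep\to0$, by differentiability.

The class of $\Gamma'$ is $G'+\frac{N_2-N_1}{\ep N_1}L_2$. As $m\to\infty$ and then $\ep\to0$, it tends to $\Theta+V^{-1}(\nabla_\Theta V)L=-K$. The class $-K-G=(\Theta-G)+\frac{\hat s_L}{n+1}L$ is ample. Hence $\Gamma=G+(1-\kappa)(\Gamma'-G)$ has all the required properties, if we first choose a small rational $\kappa>0$, then $\ep\ll\kappa$, and then $m$.
\end{proof}

Fix an effective $\Q$-divisor $\Delta$ with $\Theta-\Delta$ ample, and define $\tS=\tS_L$ by
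$$
\beta_L=A_\Delta-\tS .
$$
Call an effective $\Q$-divisor $G$ \emph{small} if $\Theta-\Delta-G$ is ample. We apply Lemma \ref{lem:key} to $\Delta+G$ and subtract $\Delta$. For every small $G$, every $v\in\Val$ and every $\eta>0$, this gives a $\Q$-divisor $D$ such that
\begin{equation}
\label{eq:D}
\begin{gathered}
D\geq G,\qquad -K-\Delta-D\text{ is ample},\\
w(D)\leq\tS(w)+\eta A(w)\ \text{ for all }w\in\Val,\qquad v(D)\geq\tS(v)-\eta .
\end{gathered}
\end{equation}
In particular $\tS(w)\geq w(G)$ for all small $G$. Taking $G$ through the centre of $w$ shows that $\tS>0$ on $\Val$. This proves the following.

\begin{lemma}
\label{lem:nonklt}
If $A_\Delta(E)\leq0$, then $\beta_L(E)<0$. Hence, if $(X,L)$ is $K$-semistable, then $(X,\Delta)$ is log Fano.
\end{lemma}

\subsection{Optimal valuations}

Assume now that $(X,\Delta)$ is klt, and hence log Fano. Then $A\leq C_1A_\Delta$ for some $C_1$. By \eqref{eq:skoda}, there is $C_2$ such that $w(D)\leq C_2A(w)$ whenever $D\geq0$ and $-K-\Delta-D$ is ample. So $\tS\leq C_2A$ by \eqref{eq:D}, and
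\begin{equation}
\label{eq:delta}
\delta=\delta(L):=\inf_{\Val}\frac{A_\Delta}{\tS}\geq\frac1{C_1C_2}.
\end{equation}
Fix a rational number $\delta_0$ with $0<\delta_0<1/(C_1C_2)$. It does not depend on $L$. Note that $\beta_L\geq0$ on $\Val$ if and only if $\delta\geq1$. We call $v\in\Val$ \emph{optimal} if $\delta\leq1$ and $v$ attains the infimum in \eqref{eq:delta}. With \eqref{eq:D} available, the next two proofs follow the pattern of \cite{BLX} and \cite[Section 3]{LXZ}.

\begin{proposition}
\label{prop:optimal}
Let $v$ be optimal and let $G$ be small. Then $v$ is an lc place of an $N$-complement of $(X,\Delta+\delta_0G)$, where $N$ depends only on $n$ and on a common denominator of the coefficients of $\Delta+\delta_0G$.
\end{proposition}

\begin{proof}
We first show that $v$ is quasi-monomial. Let $\mathfrak a_\bullet$ be its sequence of valuation ideals. By \cite[Theorem 1.1]{Xu}, the lc threshold of $\mathfrak a_\bullet$ on $(X,\Delta)$ is computed by a quasi-monomial valuation $w$. Normalise it by $w(\mathfrak a_\bullet)=1$. Then $A_\Delta(w)\leq A_\Delta(v)$, and $w\geq v$ on effective divisors. For any small $G_1$, take $D$ as in \eqref{eq:D} for $G_1$. The inequality $w(D-G_1)\geq v(D-G_1)$ gives, as $\eta\to0$,
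$$
\tS(w)-\tS(v)\geq w(G_1)-v(G_1)\geq0 .
$$
On the other hand, $\delta\tS(w)\leq A_\Delta(w)\leq A_\Delta(v)=\delta\tS(v)$. So $w(G_1)=v(G_1)$. Every effective divisor has a small positive multiple, and therefore $w=v$.

Write $v=v_\alpha$ in a cone $\R^r_{\geq0}$ of monomial valuations, where the coordinates of $\alpha$ are positive and linearly independent over $\Q$. For $D$ as in \eqref{eq:D}, the function $u\mapsto v_u(D)$ is concave, homogeneous, non-negative and at most $C_2A(v_u)$. Hence $u\mapsto A_{\Delta+cD}(v_u)$ is Lipschitz on a conical neighbourhood of $\alpha$, with a constant $C_3$ independent of $D$ and of $c\in[0,1]$.

Let $\ep_0$ and $N$ be given by Lemma \ref{lem:complement} for $\Delta+\delta_0G$. By Kronecker's theorem, there are finitely many non-zero integral vectors $u_i$ in this neighbourhood, and numbers $q_i>0$, such that $C_3|u_i-q_i\alpha|<\ep_0/2$ and $\alpha$ lies in the cone spanned by the $u_i$. Choose a rational $c\in(\delta_0,\delta)$ close to $\delta$, then $\eta\ll\delta-c$, and then $D$ as in \eqref{eq:D} for $G$. We get
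$$
A_{\Delta+cD}\geq\Big(1-\frac c\delta-C_1\eta\Big)A_\Delta>0,\qquad
A_{\Delta+cD}(v)\leq(\delta-c)\tS(v)+\eta<\frac{\ep_0}{2\max q_i}.
$$
Since $c<1$, the pair $(X,\Delta+cD)$ is log Fano. Moreover $cD\geq\delta_0G$ and $A_{\Delta+cD}(v_{u_i})<\ep_0$. Each $v_{u_i}$ is a positive integer multiple of some $\ord_{F_i}$. So Lemma \ref{lem:complement} gives an $N$-complement $\Delta^+$ of $(X,\Delta+\delta_0G)$ with all $v_{u_i}$ as lc places. The function $u\mapsto A_{\Delta^+}(v_u)$ is convex, homogeneous and non-negative. It vanishes at the $u_i$, and hence at $\alpha$.
\end{proof}

\begin{proposition}
\label{prop:approx}
If $\delta<1$, then $\delta$ is the infimum of $A_\Delta/\tS$ over the divisorial lc places of $N$-complements of $(X,\Delta)$, with $N$ as in Lemma \ref{lem:complement}.
\end{proposition}

\begin{proof}
Let $\delta<\delta'<1$, and choose $v$ with $A_\Delta(v)<\delta'\tS(v)$. Take $D$ as in \eqref{eq:D}, with $G=0$ and $\eta$ small. The lc threshold $c$ of $D$ on $(X,\Delta)$ is then less than $\delta'$. Let $F$ be a divisor computing it. Lemma \ref{lem:complement}, applied to $c'D$ with $c'$ slightly less than $c$, shows that $F$ is an lc place of an $N$-complement. Finally,
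$$
A_\Delta(F)=c\ord_F(D)\leq\delta'\big(\tS(F)+C_1\eta A_\Delta(F)\big).
$$
We let $\eta\to0$ and $\delta'\to\delta$.
\end{proof}

We can now prove that the inequalities in Theorem \ref{thm:main} are necessary.

\begin{corollary}
\label{cor:necessary}
Let $\Theta_L$ be big. Suppose that $L$ contains a cscK metric, or that $L$ is rational and $(X,L)$ is $K$-polystable. Then $\beta_L(E)\geq0$ for every prime divisor $E$ over $X$, with equality only if $E$ is of product type.
\end{corollary}

\begin{proof}
In both cases $(X,L)$ is $K$-semistable. So $(X,\Delta)$ is log Fano, and $\beta_L\geq0$ on divisorial measures, hence on $\Val$ by approximation. If $\beta_L(E)=0$, then $\delta=1$ and $\ord_E$ is optimal. Proposition \ref{prop:optimal} and Lemma \ref{lem:dreamy}(ii) give a test configuration with $\DF=0$ and Monge--Amp\`ere measure $\delta_{\ord_E}$. By Theorem \ref{thm:known}(d), or by $K$-polystability, this measure is of the form $\delta_{v_\xi}$.
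\end{proof}

\section{Reduction to finitely many divisors}
\label{sec:finite}

We work in the setting of Theorem \ref{thm:walls}. For Theorem \ref{thm:main}, we take $B$ to be a point and the $\cL_i$ to be a basis of $N^1(X)_\R$, and we replace $H$ by a smaller rational ample class.

\subsection{Fixing a boundary}
\label{sec:boundary}

The numbers $V$ and $\hat s$ of $L_{a,b}$ do not depend on $b$. Put $\bar a=\frac{\hat s}{n+1}a$, so that $\Theta_{L_{a,b}}=-K_{X_b}-L_{\bar a,b}$. For $a\in Q$, the class $L_{\bar a,b}$ is ample and its $H_b$-degree is at most that of $-K_{X_b}$. So $\bar a$ stays in a bounded set.

Divide $\R^\rho$ into closed rational cubes so small that $\frac14\cH+\cL_{a'}-\cL_{a''}$ is $f$-ample whenever $a'$ and $a''$ lie in the same cube. Only finitely many cubes contain some $\bar a$ with $a\in Q$. Whether $\bar a$ lies in a given cube is decided by the signs of finitely many rational polynomials in $a$. We may thus replace $Q$ by the set of $a\in Q$ for which $\bar a$ lies in one such cube. We may also replace $B$ by the members of a finite stratification.

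Let $a_1$ be a vertex of the cube. The $\Q$-line bundle $-K_{\cX/B}-\cL_{a_1}-\frac12\cH$ is big on every fibre. Since $\C$ is uncountable, it is $\Q$-effective over the generic point of any subvariety of $B$. By Noetherian induction, we may assume that it is represented by an effective $\Q$-divisor $\cD$ containing no fibre. We may also assume that $B$ is smooth and that $(\cX,\cD)$ has a fibrewise log resolution. With $\Delta_b=\cD|_{X_b}$, we then have
\begin{equation}
\label{eq:room}
\Theta_{L_{a,b}}-\Delta_b-\tfrac14H_b\ \text{ is ample for all }a\in Q\text{ and }b\in B .
\end{equation}

Either all the pairs $(X_b,\Delta_b)$ are klt, or none is. In the second case, Lemma \ref{lem:nonklt} gives on each fibre one divisor with $\beta_{L_{a,b}}<0$ for all $a\in Q$. Then $B^{\rm ss}(a)$ is empty, and this divisor suffices for Theorem \ref{thm:main} on $Q$. From now on we assume that the pairs are klt. The constants $C_1$ and $C_2$, and so $\delta_0$, can be chosen independently of $b$.

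\subsection{The first family of complements}

Let $N$ be given by Lemma \ref{lem:complement} for the boundaries $\Delta_b$. Their $N$-complements lie in $\frac1N|-NK_{X_b}|$, so they form a bounded family. By resolution, generic smoothness and Noetherian induction, there are finitely many smooth irreducible varieties $T_k\to B$ with the following data. We write $X_t$, $\Delta_t$, $H_t$ for the objects over the image of $t\in T_k$.
\begin{itemize}
\item A family of $N$-complements $\Delta_t^+$ of $(X_t,\Delta_t)$. Every $N$-complement of every $(X_b,\Delta_b)$ occurs for some $k$ and some $t\in T_k$ over $b$.
\item A projective birational morphism $\pi:\cY\to\cX\times_BT_k$ and a reduced divisor $\cF$ on $\cY$. The pair $(\cY,\cF)$ is log smooth over $T_k$ and its strata have irreducible fibres. Each $(Y_t,F_t)$ is a log resolution of $(X_t,\Delta_t^+)$.
\item An effective $\Q$-divisor on $\cY$, ample over $T_k$, whose restriction to $Y_t$ contains no stratum of $F_t$. The push-forwards $G_t$ of these restrictions to $X_t$ have a common denominator, and $\frac14H_t-G_t$ is ample.
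\end{itemize}
For the last item, take a small multiple of a general relatively very ample divisor and shrink $T_k$. By \eqref{eq:room}, the divisor $G_t$ is small for every $a\in Q$ at once.

The lc places of $(X_t,\Delta_t^+)$ form a subcomplex of $\QM(Y_t,F_t)$. We identify it with a finite cone complex $\Sigma_k$ independent of $t$, and write $v_{u,t}$ for the valuation given by $u\in\Sigma_k$. The numbers $A(v_{u,t})$ and $v_{u,t}(\Delta_t)$ do not depend on $t$. The next lemma adapts \cite[Proposition 4.1]{BLX}.

\begin{lemma}
\label{lem:constant}
For $a\in Q$ and $u\in\Sigma_k\setminus\{0\}$, the number $\beta_{L_{a,t}}(v_{u,t})$ does not depend on $t\in T_k$.
\end{lemma}

\begin{proof}
By continuity and homogeneity, we may assume that $u$ is integral and primitive. After blowing up strata, $v_{u,t}=\ord_{E_t}$ for a component $\cE$ of $\cF$. It suffices to show that $\vol(\pi^*L_t-\lambda E_t)$ is independent of $t$, for every $f$-ample $\Q$-line bundle $\cL$ and every rational $\lambda>0$. Indeed, the same then holds for the $S$-invariant of $\cL_a+\kappa K_{\cX/B}$ with $\kappa$ small, and we can differentiate in $\kappa$.

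Write the crepant pull-back of the complements as $K_{\cY/T_k}+\Omega^+-\Omega^-$, with $\Omega^\pm$ effective and without common components. Then $\cE$ has coefficient one in $\Omega^+$, and $\Omega^-_t$ is exceptional. Let $c=1/\lambda$. Near any point of $T_k$, Bertini's theorem gives $\Xi\sim_\Q c\,\pi^*\cL$ such that $(\cY,\Omega^+-\cE+\Xi)$ is lc and log smooth over the base. Its log canonical class on $Y_t$ is
$$
c\,(\pi^*L_t-\lambda E_t)+\Omega_t^- .
$$
The volume of this class is locally constant in $t$, by \cite[Theorem 1.8(3)]{HMX1}. It equals $c^n\vol(\pi^*L_t-\lambda E_t)$, because $\Omega^-_t$ is effective, exceptional and does not contain $E_t$.
\end{proof}

\begin{corollary}
\label{cor:attained}
If $\delta(L_{a,b})<1$, then an optimal valuation exists.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:approx} and Lemma \ref{lem:constant}, it is enough to minimise $A_\Delta/\tS$ over finitely many complexes $\Sigma_k$, with one choice of $t$ over $b$ for each. This function is scale invariant, and it is continuous by Lemma \ref{lem:concave}.
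\end{proof}

\subsection{The second family of complements}

The functions $\beta_L$ need not be linear on the cones of $\Sigma_k$. We now use the divisors $G_t$ to find finitely many subcones that contain all optimal valuations and on which they are linear.

\begin{proposition}
\label{prop:cones}
For each $k$, there is a finite set $\cT_k$ of rational simplicial subcones of cones of $\Sigma_k$, closed under taking faces, with the following property. Let $a\in Q$ and $b\in B$, and let $v$ be optimal for $(X_b,L_{a,b})$. Then there are $k$, a point $t\in T_k$ over $b$ and a cone $\tau\in\cT_k$, such that $\{v_{u,t}:u\in\tau\}$ is special and contains $v$ in its interior.
\end{proposition}

\begin{proof}
Let $N'$ be given by Proposition \ref{prop:optimal} for the boundaries $\Delta_t+\delta_0G_t$. It is independent of $t$ and $a$. Fix a cone $\sigma$ of $\Sigma_k$. We claim that the functions
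$$
\sigma\ni u\longmapsto v_{u,t}(D),\qquad t\in T_k,\quad D\in|-N'K_{X_t}|,
$$
form a finite set, and that each is a minimum of finitely many integral linear forms.

The pairs $(t,D)$ are parametrised by a scheme of finite type. Let $T'$ be a smooth irreducible subvariety of it, and consider the generic point of the stratum of $\cY\times_{T_k}T'$ that corresponds to $\sigma$. There the pull-back of $D$ has a local equation that is a finite sum $\sum_\nu c_\nu y^\nu$. Here the $y_i$ define the components of $\cF$ through the stratum, and the $c_\nu$ are units. Over a dense open subset of $T'$, the $c_\nu$ remain units at the generic point of the stratum in the fibre. On this subset $v_{u,t}(D)=\min_\nu\langle u,\nu\rangle$. The claim follows by Noetherian induction.

It follows that the lc places in $\sigma$ of an $N'$-complement of $(X_t,\Delta_t+\delta_0G_t)$ form one of finitely many rational polyhedral cones. Triangulate each of these cones, for each $\sigma$, and let $\cT_k$ be the set of all the resulting faces.

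Now let $v$ be optimal. By Proposition \ref{prop:optimal} with $G=0$, we have $v=v_{u,t}$ for some $k$, some $t\in T_k$ over $b$ and some $u\in\Sigma_k$. By the same proposition with $G=G_t$, the valuation $v$ is also an lc place of an $N'$-complement of $(X_t,\Delta_t+\delta_0G_t)$. By the choice of $G_t$, this is a complement of $(X_t,\Delta_t)$ that is special for $(Y_t,F_t)$. The point $u$ lies in the interior of a cone $\tau\in\cT_k$ consisting of its lc places.
\end{proof}

\subsection{Proof of the main results}

For each non-zero $\tau\in\cT_k$, choose a primitive integral vector $u_\tau$ in its interior. Let $J$ be the finite set of such pairs $j=(k,\tau)$. For $b\in B$, let $\mathsf E_j(b)$ be the set of prime divisors over $X_b$ given by the valuations $v_{u_\tau,t}$, with $t\in T_k$ over $b$. This set may be empty, and it does not depend on $a$.

By Lemma \ref{lem:constant}, there is a function $\beta_j$ on $Q$ such that $\beta_{L_{a,b}}(E)=\beta_j(a)$ for all $b$ and all $E\in\mathsf E_j(b)$. By Lemma \ref{lem:dreamy}(i), the sign of $\beta_j(a)$ is determined by the signs of finitely many rational polynomials in $a$.

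\begin{proposition}
\label{prop:criterion}
Let $a\in Q$ and $b\in B$.
\begin{enumerate}[(i)]
\item $b\in B^{\rm ss}(a)$ if and only if $\beta_j(a)\geq0$ whenever $\mathsf E_j(b)\neq\emptyset$.
\item $b\in B^{\rm cscK}(a)$ if and only if, in addition, $\beta_j(a)>0$ whenever $\mathsf E_j(b)$ contains a divisor that is not of product type.
\end{enumerate}
\end{proposition}

\begin{proof}
The conditions are necessary by Theorem \ref{thm:known}(a) and Corollary \ref{cor:necessary}. Write $L=L_{a,b}$, and assume the condition in (i). Suppose that $\delta(L)<1$. By Corollary \ref{cor:attained} there is an optimal valuation $v$, and $\beta_L(v)<0$. Take $k$, $t$ and $\tau$ as in Proposition \ref{prop:cones}. By Corollary \ref{cor:linear}, $\beta_L$ is linear on $\tau$, so it is negative on a ray of $\tau$. That ray belongs to $\cT_k$, which contradicts the assumption. Hence $\beta_L\geq0$ on $\Val$, and Corollary \ref{cor:existence} gives (i).

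Assume also the condition in (ii), and let $v\in\Val$ satisfy $\beta_L(v)=0$. Then $\delta(L)=1$ and $v$ is optimal. Take $k$, $t$ and $\tau$ as before. On $\tau$, the function $\beta_L$ is linear, non-negative and zero at an interior point, so it vanishes identically. In particular $\beta_{(k,\tau)}(a)=0$, and therefore $v_{u_\tau,t}$ is of product type. By Corollary \ref{cor:linear}, so is $v$. Corollary \ref{cor:existence} now gives a cscK metric in $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:walls}]
The conditions in Proposition \ref{prop:criterion} involve $a$ only through the signs of the $\beta_j(a)$. We collect the polynomials that determine these signs, over the finitely many cubes and strata of Section \ref{sec:boundary}. To them we add the polynomials that determine which cubes contain $\bar a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B$ be a point. For each cube for which $(X,\Delta)$ is klt, choose one divisor in each non-empty set $\mathsf E_j$, not of product type if possible. For each other cube, choose a divisor with $A_\Delta\leq0$. Let $E_1,\dots,E_\ell$ be the resulting list.

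The inequalities in (1) and (2) are sufficient by Proposition \ref{prop:criterion} and Lemma \ref{lem:nonklt}. They are necessary by Theorem \ref{thm:known}(a) and Corollary \ref{cor:necessary}. That corollary also shows that a rational $K$-polystable class satisfies the inequalities in (2), and so contains a cscK metric. The converse in (3) is proved in \cite{BDL}.

If $\cC_H(X)$ contains no $K$-semistable class, the last assertion is trivial. Otherwise $X$ is of Fano type by Lemma \ref{lem:nonklt}, so its nef and pseudoeffective cones are polyhedral. Then $\cC_H(X)$ is semialgebraic, and the assertion follows from Theorem \ref{thm:walls}.
\end{proof}

\subsection{Futaki invariants and wall-crossing}

By Lemma \ref{lem:dreamy}(ii), each $\beta_j(a)$ is the Futaki invariant of a $\C^*$-action on an integral, possibly singular, degeneration of $X_b$. So Proposition \ref{prop:criterion} has the same form as the criterion of \cite{ST}, with several degenerations in place of one smooth cscK manifold.

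Call a \emph{cell} a subset of $Q$ defined by prescribing the signs of all the $p_i$. Suppose that $a\in Q$ lies in the closure of the cell of $a'$. Continuity of $\beta_L$ in $L$ gives
$$
B^{\rm cscK}(a')\subset B^{\rm ss}(a')\subset B^{\rm ss}(a).
$$
For $b\in B^{\rm ss}(a)$, membership in $B^{\rm cscK}(a')$ can be tested at points of that cell close to $a$. It is therefore decided by those Futaki invariants that vanish at $a$. This is the behaviour of a wall in geometric invariant theory.

\section{An example}
\label{sec:example}

To see that walls do occur in our cone, we continue the example of \cite[Section 7]{ST}, where the exceptional curves are small, to large exceptional curves. Let $X_0$ be the blow-up of $\P^1\times\P^1$ at the four torus fixed points, with exceptional curves $E_{i,j}$ for $i,j\in\{0,\infty\}$. For rational $x\in(0,\frac12)$ and small $\ep$, put
$$
L_{x,\ep}=\mathcal O(1,1)-x\sum_{i,j}E_{i,j}-\ep\,(E_{0,\infty}+E_{\infty,\infty}).
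$$
The polygon $\Pi$ of $L_{x,0}$ is the square $[-\frac12,\frac12]^2$ with its corners cut off. Its edges are at lattice distance $\lambda_i\in\{\frac12,1-x\}$ from the origin, and $\hat s=4(1-x)/(1-2x^2)$. In terms of the toric divisors $D_i$, we have $\Theta=\sum(1-\hat s\lambda_i/3)D_i$. All these coefficients are positive exactly when
$$
\frac{4-\sqrt6}{10}<x<\frac12 .
$$
In this range $\Theta$ is big. The Futaki invariant vanishes by symmetry, and $L_{x,0}$ contains a cscK metric by \cite{ZhZh} and \cite{Do}.

Let $X$ be the deformation considered in \cite{ST}, obtained by moving the point $(0,0)$ along the second factor. The Futaki invariant of $(X_0,L_{x,\ep})$ for the first factor vanishes by symmetry. For the second factor it is proportional to $\int_{\partial\Pi}y\,d\sigma-\hat s\int_\Pi y$, where $y$ is the second coordinate and $\Pi$ now depends on $\ep$. The derivative of this expression at $\ep=0$ is
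$$
-1+\hat s\,x(1-x)=\frac{(2x-1)(2x^2-2x+1)}{1-2x^2}\neq0 .
$$
By \cite{ST}, the pair $(X,L_{x,\ep})$ is cscK for small $\ep$ of one sign, and $K$-unstable for small $\ep$ of the other sign.

As $x\to\frac12$, the class $L_{x,0}$ tends to $-\frac12K_X$, which is nef and big but not ample. Its model on $X_0$ has four nodes, so the local theory gives no uniform range of $\ep$ in this limit. However, all ample classes near $-K_X$ lie in one cone $\cC_H(X)$. By Theorem \ref{thm:main}, this wall is therefore part of a single finite semialgebraic decomposition, valid up to the boundary of the ample cone near $-K_X$.

\end{document}
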